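\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\huge Periodic domains with an exactly\\[6pt] prescribed Dirichlet spectrum}\\[14pt]
(Claude. Autonomous unpublished manuscript)
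\end{center}

\noindent\textbf{Abstract.} We prove that the whole spectrum of the Dirichlet Laplacian in a connected, triply periodic domain of $\R^3$ with smooth boundary can be prescribed exactly. Consider a union of finitely many segments and of a half-line. If the half-line starts below $\kappa\approx2.046$ times the bottom of the set, then this set is the spectrum of such a domain. In particular, every finite pattern of bands and gaps occurs after a translation. The number $\kappa$ is the ratio of the first two eigenvalues of the ball, and we show that it is optimal. Gaps which are short enough can be placed anywhere. The main difficulty is to rule out gaps at high frequency, because the known proofs of the Bethe-Sommerfeld conjecture do not apply to obstacles. We combine waves guided by elliptic channels with a sequence of small deformations of the boundary, selected by means of Minami's estimate from the theory of random operators. The same method shows that every domain with a rectangular lattice of periods, for instance the thin cubic lattice, is a limit of smooth periodic domains having finitely many gaps.\\

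\noindent\textbf{Key words.} Quantum waveguide, periodic lattice, spectral gaps, inverse spectral problem, Bethe-Sommerfeld conjecture.

\section{Introduction}

The spectrum of the Dirichlet Laplacian in a periodic domain is a union of segments, the bands, which may leave between them gaps where no wave propagates (see the survey \cite{Kuch16}). Lattices of thin waveguides are a standard source of gaps. Their low frequencies are governed by the trapped modes and the threshold resonances of the junctions \cite{MoVa07,Grie08,Pank17}. For the cubic lattice of square bars of width $\eps\ll1$, Chesnel and Nazarov \cite{ChNa23} have shown that the junction has one eigenvalue below the threshold and no threshold resonance. The spectrum then begins with an exponentially short band, followed by bands of length $O(\eps)$ which are separated by wide gaps. In \cite{ChNa24}, the same authors follow the motion of the bands of a periodic waveguide when its resonators are inflated. These works describe the lower part of the spectrum of a given geometry, and they lead to two questions. Which patterns of bands and gaps can be produced by the shape alone? And what happens above the frequencies covered by the asymptotic analysis?\\
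\newline
The first question goes back, for compact manifolds, to Colin de Verdi\`ere \cite{CdV87}, who prescribed finitely many eigenvalues. In the periodic setting, Post \cite{Post03} opened arbitrarily many gaps. Khrabustovskyi then constructed periodic manifolds \cite{Khra12} and periodic Neumann domains \cite{Khra14} whose first gaps are close to given intervals, see also \cite{ExKh18} for singular Schr\"odinger operators. In these results the endpoints are approximate, and the spectrum is controlled only up to a large but finite frequency.\\
\newline
The second question is the Bethe-Sommerfeld problem. For periodic Schr\"odinger operators with smooth potentials in dimension at least two, the number of gaps is finite \cite{DaTr82,Skri85,Parn08}, and this extends to certain unbounded perturbations of lower order \cite{PaSo10}. The proofs compare the operator with the free one, whereas an obstacle is not a small perturbation at any frequency. Finiteness is obvious when there are explicit solutions, for example if the domain is invariant along a line, or if its boundary consists of screens of zero thickness lying in equally spaced parallel planes. Apart from such cases, we know no connected triply periodic domain with a boundary for which it has been established.\\
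\newline
In the present work we construct smooth connected periodic domains whose spectrum is \emph{equal} to a given set with finitely many gaps. Every endpoint is at its prescribed position and there is no other gap on the whole real line. The domains are lattices of thin plates which carry rows of resonators and straight channels (see Figure \ref{Fig}). The rows produce the bounded segments, whose endpoints we adjust by a topological argument, in the spirit of \cite{CdV87,HKP97}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!45] (-0.8,-0.05) rectangle (12.8,0.05);
\foreach \x in {0,12} \fill[gray!45] (\x-0.05,-1.1) rectangle (\x+0.05,1.1);
\foreach \x in {2,4} \fill[gray!45] (\x,0) ellipse (0.6 and 0.3);
\foreach \x/\r in {6/0.7,8/0.58,10/0.48} \fill[gray!85] (\x,0) circle (\r);
\node at (3,-1.1){\small channels};
\node at (8,-1.1){\small rows of resonators};
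\end{tikzpicture}
\caption{Schematic cut by the plane $x_1=0$. The plates and the channels are invariant in $x_1$, while the resonators are repeated periodically.\label{Fig}}
\end{figure}

\noindent The channels produce the half-line, and this is the delicate point. An isolated straight channel has no gap. But once it is connected to the rest of the structure, however weakly, each of the infinitely many eigenfrequencies of the latter may open a gap by resonance (compare with \cite{ScAi00}). We use $J$ identical channels of elliptic section. Their bouncing ball modes \cite{KeRu60} hardly feel the connections, so $J$ dispersion curves cross any given high frequency together and in the same direction. A gap can then exist only if about $J$ other eigenvalues are extremely close to this frequency. We destroy all such clusters by deforming the boundary. The deformations are found by a probabilistic argument based on the estimate of Minami \cite{Mina96}, in the form given in \cite{GrVa07,BHS07}. As in \cite{DaTr82,Skri85}, we detect the absence of a gap by showing that the counting function depends on the Floquet parameter.\\
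\newline
The article is organized in the following way. Section \ref{SecMain} contains the statements. In Section \ref{SecStep}, we close the gaps in a bounded range of frequencies by one deformation. In Section \ref{SecHigh}, we iterate this step and obtain domains with finitely many gaps. The lower part of the spectrum is designed in Section \ref{SecLow}, where the main theorem is proved. Section \ref{SecSharp} deals with the optimality of the constant $\kappa$. Two lemmas used in Section \ref{SecStep} are proved in the Appendix.

\section{Notation and main results}\label{SecMain}

A domain is a non empty connected open subset of $\R^3$. We call it periodic if it is invariant under a lattice $\mathbb{L}:=T_1\Z\times T_2\Z\times T_3\Z$, and smooth if its boundary is of class $\mC^\infty$. Denote by $A^\Om$ the Dirichlet Laplacian in an open set $\Om$. For a periodic domain and $\eta\in\R^3$, let $A^\Om(\eta)$ be the selfadjoint operator associated with the problem
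\begin{equation}\label{PbCell}
\begin{array}{|rcll}
-\Delta u&=&\Lambda\,u&\mbox{ in }\Om\\[2pt]
u&=&0&\mbox{ on }\partial\Om\\[2pt]
u(x+\ell)&=&e^{i\eta\cdot\ell}u(x)&\mbox{ for }\ell\in\mathbb{L}.
\end{array}
\end{equation}
For such functions, the $\mL^2$ norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$ are taken over one periodicity cell. The eigenvalues $\Lambda_1(\eta)\le\Lambda_2(\eta)\le\dots$ of (\ref{PbCell}) are continuous in $\eta$, and the Floquet-Bloch theory \cite{Kuch16} gives
\[
\sigma(A^\Om)=\bigcup_{p\ge1}[\alpha_p;\beta_p],\qquad \alpha_p:=\min_\eta\Lambda_p(\eta),\quad\beta_p:=\max_\eta\Lambda_p(\eta).
\]
For a bounded domain $D$, we write $\mu_1(D)<\mu_2(D)\le\dots$ for the eigenvalues of $A^D$. We set
\[
\kappa:=\mu_2(\mbox{ball})/\mu_1(\mbox{ball})\approx2.046.
\]
Finally, a \emph{finite-gap set} is a set of the form
\begin{equation}\label{DefSigma}
\Sigma=[a_0;+\infty)\setminus\bigcup_{i=1}^N(b_i;a_i),\qquad 0<a_0<b_1<a_1<\dots<b_N<a_N,\quad N\ge0.
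\end{equation}
Our main result reduces the construction of a periodic domain with spectrum $\Sigma$ to a question about bounded domains.

\begin{theorem}\label{ThmMain}
Let $\Sigma$ be a finite-gap set. Assume that for each $\lambda\in\Sigma$ there is a bounded domain $D$ such that $\mu_1(D)=\lambda$ and all the $\mu_p(D)$, $p\ge2$, lie in the interior of $\Sigma$. Then there is a smooth periodic domain $\Om\subset\R^3$ such that
\[
\sigma(A^\Om)=\Sigma.
\]
\end{theorem}

\begin{corollary}\label{Coro}
The following sets are spectra of Dirichlet Laplacians in smooth periodic domains.\\[3pt]
i) Every finite-gap set such that $a_N<\kappa\,a_0$.\\[3pt]
ii) The translate $\Sigma+E$ of any finite-gap set $\Sigma$, for all $E$ large enough.\\[3pt]
iii) Every finite-gap set with bottom $a_0$ whose gaps are contained in $\bigcup_{i=1}^n(c_i-\eps;c_i+\eps)$. Here $0<a_0<c_1<\dots<c_n$ are arbitrary and $\eps>0$ depends only on these numbers.
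\end{corollary}

\noindent The constant in item $i)$ cannot be increased, even if one gives up periodicity and smoothness.

\begin{theorem}\label{ThmSharp}
For every $c>\kappa$ there is $\delta>0$ such that no open set $\Om\subset\R^3$ satisfies
\[
1\in\sigma(A^\Om)\subset[1;1+\delta]\cup[c;+\infty).
\]
\end{theorem}

\noindent The high frequency part of the construction applies to any geometry. It shows that the Bethe-Sommerfeld property holds for a dense set of domains.

\begin{theorem}\label{ThmBS}
Let $\Pi$ be a periodic domain, $P\in\N$ and $\eps>0$. By modifying $\Pi$ on a set of volume less than $\eps$ per cell and dilating the $x_1$ axis by a factor in $(1-\eps;1+\eps)$, one can obtain a smooth periodic domain $\Om$ such that $\sigma(A^\Om)$ has finitely many gaps, while $\alpha_p$, $\beta_p$ change by less than $\eps$ for $p\le P$.
\end{theorem}

\noindent Applied to the thin cubic lattice, Theorem \ref{ThmBS} yields domains which keep any given number of the gaps found in \cite{ChNa23} and in which all sufficiently high frequencies propagate. It does not say whether the unmodified lattice has finitely many gaps. We also do not claim that the assumption of Theorem \ref{ThmMain} is necessary, and our method does not cover planar domains, where a straight channel has no bouncing ball modes of the kind we need.

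\section{Closing the gaps in a bounded range of frequencies}\label{SecStep}

This section is devoted to Proposition \ref{PropStep}, which is the core of the article. We work with smooth periodic domains of \emph{bounded geometry}. This means that for some fixed $r_0>0$ we have $T_1,T_2,T_3\ge r_0$ and $T_1\le1/r_0$, and that in each ball of radius $r_0$ centred on $\partial\Om$, the domain is the region below a graph over the tangent plane, with fixed bounds on the derivatives of every order. Constants may depend on these bounds. The periods $T_2$, $T_3$ may be large.\\
\newline
If $X$ is a smooth periodic vector field with $\|X\|_{\mC^1}:=\sup|X|+\sup\|DX\|\le1/4$, then $\Id+X$ is a diffeomorphism of $\R^3$ and $\Om(X):=(\Id+X)(\Om)$ is a smooth periodic domain. A change of variables in the max-min principle gives
\begin{equation}\label{Lip}
|\Lambda^{\Om(X')}_p(\eta)-\Lambda^{\Om(X)}_p(\eta)|\le C\,\|X'-X\|_{\mC^1}\,\Lambda^{\Om(X)}_p(\eta).
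\end{equation}
We say that $\lambda$ is \emph{$\eps$-deep in a band} if $\alpha_p+\eps\le\lambda\le\beta_p-\eps$ for some $p$.\\
\newline
Write $x=(x_1,y)$ and regard $y$ as a point of the torus $\T:=\R^2/(T_2\Z\times T_3\Z)$. We say that $\Om$ is \emph{straight} over a compact set $S\subset\T$ if $\Om\cap(\R\times S)$ and $\partial\Om\cap(\R\times S)$ are invariant under all translations in $x_1$. In this case we define $\mathcal{W}$ and $\Gamma$ by
\[
\partial\Om\cap(\R\times S)=\R\times\mathcal{W},\qquad\Gamma:=\partial\Om\setminus(\R\times S),
\]
and we denote by $\mathscr{E}(S)$ the set of eigenvalues of the Dirichlet Laplacian in $\T\setminus\mathcal{W}$. Note that $\mathscr{E}(S)$ depends neither on $T_1$ nor on the shape of $\Gamma$.\\
\newline
The domains will depend on $g\ge0$ parameters, which will serve to adjust the endpoints of the gaps. Set
\begin{equation}\label{DefJ}
m:=10(g+2),\qquad J:=2m+1.
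\end{equation}
We call $\nu\ge0$ a \emph{guided frequency with error $\epsilon$} if there are $J$ non zero functions $\varphi_1,\dots,\varphi_J$ of the variable $y$, with disjoint supports, which belong to the domain of $A^\Om(0)$ and satisfy $\|(\Delta+\nu)\varphi_i\|\le\epsilon\|\varphi_i\|$. We refer to them as the modes of $\nu$.

\begin{proposition}\label{PropStep}
Fix $g$, $c_0>0$ and the bounds on the geometry. For each integer $s\ge1$ there are $q$, $\gamma$, $K_\ast$ such that the following holds for $K\ge K_\ast$.\\[3pt]
Let $\Om$ be straight over $S$, the area of $\partial\Om$ in one cell being at most $K$. Let $X_t$, $t\in[-1;1]^g$, be smooth periodic fields which depend affinely on $t$, vanish on $\R\times S$, and satisfy $\|X_t\|_{\mC^1}\le1/4$, $\|X_t\|_{\mC^q}\le K$. Let $I\subset[0;K^2]$ be a segment. Assume that for each $\lambda\in I$ there is $k\in[c_0;K]$ such that\\[3pt]
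\emph{(G)} $\lambda-k^2$ is a guided frequency with error $K^{-\gamma}$, whose modes are supported at distance more than $1/K$ from $\T\setminus S$;\\[3pt]
\emph{(I)} $|\nu+(k+2\pi n/T_1)^2-\lambda|\ge K^{-21}$ for all $\nu\in\mathscr{E}(S)$ and $n\in\Z\setminus\{0\}$.\\[3pt]
Then there is a smooth periodic field $Y$, supported within distance $1/K$ of $\Gamma$, such that for all $t$, every $\lambda\in I$ is $K^{-\gamma}$-deep in a band of $\Om(X_t+Y)$. Moreover
\begin{equation}\label{BoundY}
\|Y\|_{\mC^s}\le1/K,\qquad\|Y\|_{\mC^j}\le C_jK^{2j}\quad\mbox{for all }j,
\end{equation}
where the $C_j$ do not depend on $s$.
\end{proposition}

\begin{proof}
Let $R\ge2s+70$ be a large integer. We use the scales
\[
\delta:=K^{-R},\qquad w:=\delta^{5/4},\qquad\theta_0:=\delta^{4/3},\qquad\eps:=\delta^{7/5},
\]
and we take $l:=R+70$, $q:=l+5$, $\gamma:=2R$. Below, in expressions $K^C$, the exponent is an absolute constant. We choose $R$ so large that each of these factors is negligible compared with the fixed negative powers of $\delta$ which occur. Multiplicative constants may depend on $R$ and are absorbed by taking $K_\ast$ large.\\
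\newline
\textit{Step 1: a family of deformations.} Fix $\phi_0\in\mC_0^\infty(\R^2)$, supported in the unit disc and of integral one. By solving a Vandermonde system, we find a linear combination $\phi$ of $l$ dilates $\phi_0(\cdot/\tau)$, $\tau\in[1;2]$, whose integral is one and whose moments of orders $1,\dots,l-1$ vanish. Fix also $\zeta\in\mC_0^\infty(-1;1)$ equal to one near zero.

Let $(x^i)$ be a maximal $K^{-30}$-separated subset of $\Gamma$ modulo $\mathbb{L}$. It has at most $K^{62}$ points. Take orthonormal coordinates $(z,z_3)\in\R^2\times\R$ centred at $x^i$, with $z_3$ along the outward normal $n^i$, and extend by periodicity the field $K^4\phi(K^2z)\,\zeta(K^2z_3)\,n^i$. Call it $Y_i$ and set
\[
Y:=\delta\sum_i\om_iY_i,
\]
where the $\om_i$ are independent random variables, uniformly distributed in $[0;1]$. We have $\|Y\|_{\mC^j}\le C_j\delta K^{67+2j}$. Thus (\ref{BoundY}) and the condition on the support hold for every $\om$.

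Until the end of Step 5, we fix $t$ and $\lambda\in I$, the corresponding $k$, and $\eta:=(k,0,0)$.\\
\newline
\textit{Step 2: reduction to a matrix.} Set $F:=\Id+X_t$ and $H:=A^{F(\Om)}(\eta)$. Let $P$ be the spectral projector of $H$ on $[\lambda-\delta^{1/2};\lambda+\delta^{1/2}]$ and let $\mathcal{H}$ be its range. These objects do not depend on $\om$. After a dilation by $K$, the boundary of $F(\Om)$ is uniformly of class $\mC^q$. Elliptic regularity, applied to the functions $H^ju$, then gives
\begin{equation}\label{Reg}
\sup|\partial^\alpha u|\le CK^{|\alpha|+3/2}\|u\|,\qquad u\in\mathcal{H},\quad|\alpha|\le l+1.
\end{equation}
Let $|\theta|\le\theta_0$ and let $H_\theta$ be the operator of Problem (\ref{PbCell}) in $\Om(X_t+Y)$ with the parameter $(k+\theta,0,0)$. This domain is the image of $F(\Om)$ by $\Id+\tilde Y$, where $\tilde Y:=Y\circ F^{-1}$ satisfies $\|\tilde Y\|_{\mC^2}\le K^C\delta$. Multiply functions by $e^{-i\theta x_1}$, compose them with $\Id+\tilde Y$ and multiply by the square root of the Jacobian. This unitary map turns the form of $H_\theta$ into the form of $H$ plus
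\[
B=\dot a+\theta V+O(K^C\delta^2),\qquad V(u,v):=2(-i\partial_{x_1}u,v).
\]
Here $\dot a=O(K^C\delta)$ is the term linear in $\tilde Y$, and the bounds are those of forms on $\mH^1$. Introduce the skew-symmetric operator $\mathcal{D}:=\tilde Y\cdot\nabla+\frac12\mathrm{div}\,\tilde Y$. For $u,v\in\mathcal{H}$, integration by parts gives Hadamard's formula
\[
\dot a(u,v)=-\int_{\partial F(\Om)}(\tilde Y\cdot n)\,\partial_nu\,\overline{\partial_nv}\,d\sigma-(\mathcal{D}u,(H-\lambda)v)-((H-\lambda)u,\mathcal{D}v).
\]
The last two terms are bounded by $K^C\delta^{3/2}\|u\|\|v\|$. In the chart $z$, the contribution of $Y_i$ to the integral is
\[
\delta\om_i\int_{\R^2}K^4\phi(K^2z)\,h_i(z)\,(\partial_nu\,\overline{\partial_nv})\circ F\,dz,
\]
where the weight $h_i$ comes from the change of variables. Its value $h_i(0)=\det(DF)\;n^i\cdot(DF)^{-1}n^i$ lies between two positive absolute constants. By (\ref{Reg}), the derivatives of order $l$ of the factor multiplying $K^4\phi(K^2z)$ are $O(K^{l+5})\|u\|\|v\|$. Since the moments of $\phi$ vanish, the integral equals the value of this factor at $z=0$ up to $O(K^{5-l})\|u\|\|v\|$. The sum of these errors is at most $\delta^2\|u\|\|v\|$.

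Define $v_i\in\mathcal{H}$ and the hermitian operator $M$ on $\mathcal{H}$ by
\[
(u,v_i)=h_i(0)^{1/2}\,\partial_nu(F(x^i)),\qquad M:=(H-\lambda)|_{\mathcal{H}}-\delta\sum_i\om_i\,(\cdot,v_i)\,v_i.
\]
We have shown that the restriction to $\mathcal{H}$ of the form $H-\lambda+B$ is $M+\theta V+O(K^C\delta^{3/2})$. Denote by $\cN(A<e)$ the number of eigenvalues of $A$ below $e$. Lemma \ref{LemmaCount} in the Appendix, applied with $A=H-\lambda$, $W=\delta^{1/2}$ and $\beta=K^C\delta$, yields
\begin{equation}\label{Count}
n_0+\cN(M+\theta V<e-\eps)\le\cN(H_\theta<\lambda+e)\le n_0+\cN(M+\theta V<e+\eps)
\end{equation}
for $|e|\le2\eps$, where $n_0$ depends neither on $\theta$ nor on $e$.

The fields $X_t$ and $Y$ vanish near the supports of the modes $\varphi_i$ of (G). Therefore the $J$ functions $e^{ikx_1}\varphi_i(y)$ are in the domain of $H_0$, and $H_0$ has at least $J$ eigenvalues within $K^{-\gamma}=\delta^2$ of $\lambda$. With (\ref{Count}), we get
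\begin{equation}\label{Jump}
\cN(M<2\eps)-\cN(M<-2\eps)\ge J.
\end{equation}
\textit{Step 3: functions which are small on $\Gamma$ travel to the right.} We claim that for $u\in\mathcal{H}$,
\begin{equation}\label{Velocity}
\sum_i|(u,v_i)|^2\le K^{-60}\|u\|^2\qquad\Longrightarrow\qquad V(u,u)\ge c_0\|u\|^2.
\end{equation}
Take such a $u$ with $\|u\|=1$. By (\ref{Reg}) and the density of the points $x^i$, we have $|\partial_nu|\le CK^{7/2-30}$ on $F(\Gamma)$. Now $F(\Om)$ is contained in the cylinder $\R\times(\T\setminus\mathcal{W})$, and $F(\Gamma)$ is the only part of its boundary which lies inside this cylinder. Let $H^+$ be the operator of Problem (\ref{PbCell}) in the cylinder, with the same $\eta$, and extend $u$ by zero. Green's formula and the trace inequality give
\[
\|(H^+-\lambda)u\|_{\mH^{-1}}\le\delta^{1/2}+C\|\partial_nu\|_{\mL^2(F(\Gamma))}\le CK^{-26}.
\]
Expand $u$ in the functions $e^{i(k+2\pi n/T_1)x_1}$, $n\in\Z$, and let $u'$ be the sum of the terms with $n\ne0$. This decomposition commutes with $H^+$. By (I), on the terms with $n\ne0$ the inverse of $H^+-\lambda$ has norm at most $CK^{23}$ from $\mH^{-1}$ to $\mH^1$. Hence $\|u'\|_{\mH^1}\le CK^{-3}$ and
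\[
\|(-i\partial_{x_1}-k)u\|=\|(-i\partial_{x_1}-k)u'\|\le CK^{-2}.
\]
Since $k\ge c_0$, this proves (\ref{Velocity}).\\
\newline
\textit{Step 4: few eigenvectors near zero are seen from $\Gamma$.} Let $P'$ be the spectral projector of $M$ on $[-w;w]$ and let $\mathcal{H}'$ be its range. We have $P'\le2w\,\Im(M-iw)^{-1}$. Therefore Lemma \ref{LemmaMinami} in the Appendix gives, for each set $\mathcal{I}$ of $m$ indices,
\[
\mathbb{E}\,\det\big((P'v_j,v_i)\big)_{i,j\in\mathcal{I}}\le(2\pi w/\delta)^m.
\]
By the Cauchy-Binet formula, the sum of these determinants over $\mathcal{I}$ is the $m$-th elementary symmetric function of the eigenvalues of the non negative form $\sum_i|(u,v_i)|^2$ on $\mathcal{H}'$. By Markov's inequality, the probability that $m$ of these eigenvalues exceed $K^{-60}$ is at most
\begin{equation}\label{Proba}
(2\pi K^{122}\,w/\delta)^m\le\delta^{m/5}=\delta^{2g+4}.
\end{equation}
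Outside this event, (\ref{Velocity}) shows that $V\ge c_0$ on a subspace of $\mathcal{H}'$ of codimension less than $m$.\\
\newline
\textit{Step 5: the counting function is not constant.} Assume that we are outside the event of Step 4. Let $M'$, $V'$ be the restrictions to $\mathcal{H}'$ of the forms $M$, $V$. We combine (\ref{Count}) with Lemma \ref{LemmaCount}, this time for $A=M$, $B=\pm\theta_0V$ and $W=w$. The error in this lemma is $O(K^2\theta_0^2/w)=O(K^2\delta^{17/12})$, which is less than $\eps$. Moreover $c_0\theta_0>6\eps$. Setting $n_1:=n_0+\cN(M<-w)$, we obtain
\[
\begin{array}{l}
\cN(H_{\theta_0}<\lambda+2\eps)\le n_1+\cN(M'+\theta_0V'<4\eps)\le n_1+m+\cN(M'<-2\eps),\\[5pt]
\cN(H_{-\theta_0}<\lambda-2\eps)\ge n_1+\cN(M'-\theta_0V'<-4\eps)\ge n_1-m+\cN(M'<2\eps).
\end{array}
\]
By (\ref{Jump}) and (\ref{DefJ}), the left hand side of the second line is strictly larger than that of the first. So for some $p$, the eigenvalue $\Lambda_p$ of $\Om(X_t+Y)$ takes a value below $\lambda-2\eps$ and a value at least $\lambda+2\eps$. In other words, $\lambda$ is $2\eps$-deep in a band.\\
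\newline
\textit{Step 6: all values of $\lambda$ and $t$.} Take a net of mesh $\delta^2$ in $I\times[-1;1]^g$. It has $O(K^2\delta^{-2g-2})$ points. By (\ref{Proba}), there is an $\om$ for which the conclusion of Step 5 holds at all these points. For this $\om$, estimate (\ref{Lip}) shows that for all $t$, every $\lambda\in I$ is $\eps$-deep in a band. Since $\eps\ge K^{-\gamma}$, the proof is complete.
\end{proof}

\section{Absence of gaps at high frequency}\label{SecHigh}

We now explain how to fulfil the assumptions (G) and (I). Then we iterate Proposition \ref{PropStep} and prove Theorem \ref{ThmBS}.

\subsection{Guided frequencies and choice of the period}

The first lemma describes the classical bouncing ball modes of the ellipse \cite{KeRu60}.

\begin{lemma}\label{LemmaEllipse}
Let $\mathcal{E}:=\{x_2^2/a^2+x_3^2/b^2<1\}$ with $a>b$. There is $c>0$ such that for all $E$ large enough, one can find $\nu\in[E;2E]$ and a non zero $\varphi\in\mC^\infty(\overline{\mathcal{E}})$, vanishing on $\partial\mathcal{E}$ and for $|x_2|\ge3a/4$, with
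\[
\|(\Delta+\nu)\varphi\|_{\mL^2(\mathcal{E})}\le e^{-c\sqrt{E}}\|\varphi\|_{\mL^2(\mathcal{E})}.
\]
\end{lemma}
\begin{proof}
Set $x_2=f\cosh\xi\cos\vartheta$, $x_3=f\sinh\xi\sin\vartheta$, where $f^2=a^2-b^2$, $f\cosh\xi_0=a$, $|\xi|<\xi_0$ and $\vartheta\in(\pi/4;3\pi/4)$. A product $U(\xi)\Theta(\vartheta)$ solves $(\Delta+\nu)(U\Theta)=0$ as soon as
\[
-\Theta''+\nu f^2\cos^2\vartheta\,\Theta=e\,\Theta,\qquad-U''+(e-\nu f^2\cosh^2\xi)\,U=0.
\]
Take for $(e,\Theta)$ the first Dirichlet eigenpair of the first equation. The potential has a single quadratic well at $\pi/2$. So $e=O(\sqrt\nu)$ and, by Agmon's estimate, the normalized $\Theta$ is $O(e^{-c\sqrt\nu})$ in $\mH^1$ on the set $|\vartheta-\pi/2|\ge\pi/8$. The operator of the second equation, with Dirichlet conditions at $\pm\xi_0$, depends continuously on $\nu$, and its number of negative eigenvalues is equivalent to a positive constant times $\sqrt\nu$. Therefore it has a non trivial kernel for some $\nu\in[E;2E]$. It remains to multiply $U\Theta$ by a function of $\mC_0^\infty(\pi/4;3\pi/4)$ in the variable $\vartheta$, equal to one for $|\vartheta-\pi/2|\le\pi/8$.
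\end{proof}

\noindent Condition (I) fails when the dispersion curve of the guided modes meets another dispersion curve of the cylinder. This cannot be avoided at all frequencies, but for most periods it does not happen for three guided frequencies at the same time.

\begin{lemma}\label{LemmaPeriod}
Fix $c_0>0$ and a segment $\mathcal{J}\subset(0;+\infty)$. Let $K\ge1$, let $\mathscr{E}\subset[0;+\infty)$ have at most $K^3$ points in $[0;K^2+1]$, and let $\nu_1,\nu_2,\nu_3\ge0$ be at mutual distance at least $c_0$. Then all $T_1\in\mathcal{J}$ outside a set of measure at most $C/K$ have the following property. For each $\lambda\in[\max\nu_i;K^2]$, condition \emph{(I)} holds for the set $\mathscr{E}$ with at least one of the numbers $k_i:=\sqrt{\lambda-\nu_i}$. Here $C$ depends only on $c_0$ and $\mathcal{J}$.
\end{lemma}
\begin{proof}
Set $\tau:=2\pi/T_1$. Assume that for some $\lambda$ and each $i$, there are $\nu_i'\in\mathscr{E}$ and $n_i\ne0$ violating (I), that is
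\[
|\nu_i'-\nu_i+2k_in_i\tau+n_i^2\tau^2|<K^{-21}.
\]
Necessarily $\nu_i'\le K^2+1$ and $|n_i|\le CK$. Solving for $k_i$ and using $\lambda=\nu_i+k_i^2$, we find
\[
\lambda=f_i(\tau)+O(K^{-20}),\qquad f_i(\tau):=\frac{n_i^2\tau^2}{4}+s_i+\frac{d_i^2}{n_i^2\tau^2},
\]
where $s_i:=(\nu_i+\nu_i')/2$ and $d_i:=|\nu_i-\nu_i'|/2$. For some $j\in\{2,3\}$, the number $\nu_j$ is at distance at least $c_0/2$ from both $\nu_1$ and $\nu_1'$. Then $|s_1-s_j|+|d_1-d_j|\ge c_0/2$.

The function $\tau^2(f_1-f_j)$ is a polynomial of degree at most two in $\tau^2$, and one of its coefficients has modulus at least $cK^{-2}$. Indeed, this is the leading one if $|n_1|\ne|n_j|$, and one of the two others if $|n_1|=|n_j|$. Hence $f_1-f_j=O(K^{-20})$ only for $\tau$ in a set of measure $O(K^{-9})$. There are $O(K^8)$ choices for $(j,\nu_1',n_1,\nu_j',n_j)$, and the result follows.
\end{proof}

\subsection{Iteration}

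For a large parameter $L$, define
\[
K_{-1}:=L,\qquad K_j:=\exp\sqrt{K_{j-1}},\qquad I_j:=[K_{j-1}^2;K_j^2]\quad\mbox{for }j\ge1,
\]
the formula for $K_j$ being used for all $j\ge0$. Let $I_0\subset(0;K_0^2]$ be a segment with right end $K_0^2$. Consider domains $\Om$ and compact sets $S\subset\T$, depending on $L$, which satisfy the following assumptions with constants $\varrho,c_0>0$ independent of $L$. We denote by $S_j$ the closed $2^{-j}\varrho$-neighbourhood of $S$.\\[5pt]
(A1) The geometry of $\Om$ is bounded uniformly in $L$, we have $T_2T_3=O(L^2)$, and $\Om$ is straight over $S_0$.\\[3pt]
(A2) For each $j\ge0$ there are three guided frequencies in $[0;\min I_j-c_0^2]$, at mutual distance at least $c_0$, with error $e^{-c_0K_{j-1}}$ and with modes supported in $S$.\\[3pt]
(A3) For each $j\ge0$, the period $T_1$ has the property of Lemma \ref{LemmaPeriod} for these three frequencies, $K=K_j$ and $\mathscr{E}=\mathscr{E}(S_j)$.\\[5pt]
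By comparison with the Laplacian in $\T$, the set $\mathscr{E}(S_j)$ has $O(L^2K_j^2)$ points below $K_j^2+1$. So for large $L$, Lemma \ref{LemmaPeriod} applies, and the periods $T_1\in\mathcal{J}$ excluded by (A3) form a set of measure at most
\begin{equation}\label{BadPeriods}
\sum_{j\ge0}C/K_j\le2C\,e^{-\sqrt L}.
\end{equation}

\begin{proposition}\label{PropIter}
Assume \emph{(A1)--(A3)}. Let $Z_t$, $t\in[-1;1]^g$, be smooth periodic fields, linear in $t$ and vanishing on $\R\times S_0$, with $\|Z_t\|_{\mC^1}\le1/8$ and with derivatives of each order bounded uniformly in $L$. For $L$ large enough, there is a smooth periodic field $Y$ with $\|Y\|_{\mC^1}\le2e^{-\sqrt L}$ such that
\[
[\min I_0;+\infty)\subset\sigma(A^{\Om(Z_t+Y)})\qquad\mbox{for all }t\in[-1;1]^g.
\]
\end{proposition}
\begin{proof}
We construct $Y^0,Y^1,\dots$ by induction. The field $Y^j$ is given by Proposition \ref{PropStep} with
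\[
K=K_j,\qquad S=S_j,\qquad I=I_j,\qquad X_t=Z_t+Y^0+\dots+Y^{j-1}.
\]
Let us check its assumptions for a given $s$. For $i<j$, we have $1/K_i<2^{-i-1}\varrho$, so $Y^i$ vanishes on $\R\times S_j$. By (\ref{BoundY}), there holds $\|X_t\|_{\mC^1}\le1/4$ and
\[
\|X_t\|_{\mC^q}\le C(q)\,K_{j-1}^{2q}=C(q)\,(\log K_j)^{4q}.
\]
The error in (A2) equals $\exp(-c_0\log^2K_j)$. Thus all the assumptions hold as soon as $K_j$ exceeds a number which depends only on $s$. Enlarging this number, we can also require $K_j^{\gamma+3}\le K_{j+1}$. At stage $j$, we use the largest $s=s_j\le j+1$ which is admissible in this sense. For $L$ large, $s=1$ is admissible at every stage, and clearly $s_j\to+\infty$.

Since $\|Y^j\|_{\mC^{s_j}}\le1/K_j$, the series $Y:=\sum_jY^j$ converges in every $\mC^s$ and satisfies the announced bound. Each $\lambda\in I_j$ is $K_j^{-\gamma}$-deep in a band after stage $j$. By (\ref{Lip}), the later stages multiply the eigenvalues by $1+O(1/K_{j+1})$. As $\lambda/K_{j+1}\le K_j^{-\gamma-1}$, the point $\lambda$ stays in this band. Finally, the $I_j$ cover $[\min I_0;+\infty)$.
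\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBS}]
Exhaust the manifold $\Pi/\mathbb{L}$ by smooth, connected, relatively compact subdomains. The large ones contain loops which generate $\mathbb{L}$, so their lifts to $\R^3$ are connected. The eigenvalues converge monotonically, hence uniformly in $\eta$. We can therefore assume that $\Pi$ is smooth.

Choose a line parallel to the $x_1$ axis which meets $\Pi$ and is transverse to $\partial\Pi$. Let $C_r$ be the $r$-neighbourhood of this line and of its translates by $\mathbb{L}$. For small $r$, the set $\Pi\setminus\overline{C_r}$ is connected. Take $g=0$ and insert in $C_{r/2}/\mathbb{L}$ a family of $J$ identical elliptic cylinders with disjoint closures. Join each of them to $\Pi\setminus\overline{C_r}$, once per period, by a thin passage starting at an end of the major axis, and round off the edges. We obtain a smooth periodic domain $\Pi_r$ with
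\[
\Pi\setminus\overline{C_{2r}}\subset\Pi_r\subset\Pi\cup C_{2r}.
\]
A line has zero capacity. So there are cut-off functions with values in $[0;1]$ which vanish near $\overline{C_{2r}}$ and tend to $1$ in $\mH^1$ of the cell as $r\to0$. Normalized eigenfunctions with bounded eigenvalues are uniformly bounded, because Dirichlet heat kernels are dominated by the free one. Multiplying them by these cut-off functions, we see that the first $P$ eigenvalues of $\Pi_r$ tend to those of $\Pi$, uniformly in $\eta$. Fix $r$ small.

Let $S$ be the union of the parts $|x_2|\le3a/4$ of the closed ellipses, in the coordinates of Lemma \ref{LemmaEllipse}. For $\varrho$ small, $\Pi_r$ and its small dilations in $x_1$ satisfy (A1). Take $I_0:=[L^2;K_0^2]$. Then (A2) follows from Lemma \ref{LemmaEllipse}, applied in each of the $J$ cylinders with
\begin{equation}\label{ChoiceE}
E=K_{j-1}^2/64,\qquad E=K_{j-1}^2/16,\qquad E=K_{j-1}^2/4.
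\end{equation}
By (\ref{BadPeriods}), we can ensure (A3) by a dilation of the $x_1$ axis whose ratio tends to one as $L\to+\infty$. Proposition \ref{PropIter} and (\ref{Lip}) now give the result for $L$ large.
\end{proof}

\section{Design of the lower part of the spectrum}\label{SecLow}

We turn to the proof of Theorem \ref{ThmMain}. Let $e_1<\dots<e_g$, with $g:=2N+1$, be the endpoints of $\Sigma$. This fixes $J$ through (\ref{DefJ}). Denote by $\Sigma^\circ$ the interior of $\Sigma$ and set
\[
\lambda_\dagger:=a_N+1,\qquad\Sigma_\dagger:=\Sigma\cap[0;\lambda_\dagger].
\]
Proposition \ref{PropIter} will take care of $[\lambda_\dagger;+\infty)$, so our task is to produce $\Sigma_\dagger$.

\subsection{Rows of resonators and channels}

By approximation from inside and scaling, we may assume that the domains $D$ of Theorem \ref{ThmMain} are smooth. We place them so that $0\in D$. The inclusions $\mu_p(rD)\in\Sigma^\circ$, $p\ge2$, persist for $r$ in a small segment around $1$. By compactness, we can select finitely many domains $D$ and such segments so that each $\lambda\in\Sigma_\dagger$ is interior to the range of one of the maps $r\mapsto\mu_1(rD)$. For each selected $D$, fix a smooth family of diffeomorphisms $\Phi_r$ of $\R^3$, equal to $x\mapsto rx$ near $\overline D$ and to the identity for $|x|\ge T_0/3$. Here $T_0$ is a fixed large number, and we take $T_1\in\mathcal{J}:=[T_0;2T_0]$.\\
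\newline
For small $\rho>0$, let $D_\rho$ be a smooth domain which contains $D$ and the plate $\{|x_3|<\rho\}$, and which is contained in the union of the plate and of the $\rho$-neighbourhood of $D$. A \emph{row} is the set, $T_1$-periodic in $x_1$, which coincides with $\Phi_r(D_\rho)$ for $|x_1|\le T_1/2$. A \emph{channel} is the union of the plate and of an elliptic cylinder $\{x_2^2/4+x_3^2<b^2\}$, the four edges being rounded off within distance $\rho$, invariantly in $x_1$. We use three values of $b$, for which the first Dirichlet eigenvalues of the ellipses are distinct points of $(a_N;\lambda_\dagger)$.

In a row or a channel, consider the Dirichlet Laplacian with the condition $u(x_1+T_1,y)=e^{i\eta_1T_1}u(x_1,y)$. Its essential spectrum starts at $\pi^2/(4\rho^2)$. So for small $\rho$, the spectrum below $\lambda_\dagger+2$ is discrete, with eigenfunctions which decay exponentially in $x_2$.

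\begin{lemma}\label{LemmaRow}
As $\rho\to0$, the $p$-th eigenvalue of a row tends to $\mu_p(rD)$, uniformly in $r$, $T_1$ and $\eta_1$. The eigenvalues of a channel tend in the same way to those of the elliptic cylinder. Moreover, the first eigenvalue $\mu(\eta_1)$ of a row satisfies $\mu(\eta_1)>\mu(0)$ when $\eta_1T_1\notin2\pi\Z$.
\end{lemma}
\begin{proof}
The upper bound follows from the inclusion of $rD$ in the row. For the lower bound, take smooth functions with $\chi_1^2+\chi_2^2=1$ and gradients $O(\rho^{-1/2})$, such that $\chi_1=1$ within distance $4\rho$ of $D$ and $\chi_1=0$ beyond distance $\sqrt\rho$. Each point of $D_\rho$ in the support of $\chi_2$ lies on a vertical segment of length $2\rho$ with ends on $\partial D_\rho$. Transport $\chi_1$, $\chi_2$ by $\Phi_r$. By the Friedrichs inequality on these segments, the $\mL^2$ norm of $u$ on the support of $\chi_2$ is at most $C\rho\|\nabla u\|$. Hence
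\[
\|\nabla(\chi_1u)\|^2\le(1+C\rho)\|\nabla u\|^2,\qquad\|\chi_1u\|^2\ge\|u\|^2-C\rho^2\|\nabla u\|^2.
\]
The function $\chi_1u$ is supported within distance $C\sqrt\rho$ of the smooth domain $rD$, and we conclude with the max-min principle. The proof for a channel is the same.

Finally, if $u$ is an eigenfunction for $\mu(\eta_1)$, then $|u|$ is a test function for $\mu(0)$. So $\mu(\eta_1)\ge\mu(0)$. In case of equality, $|u|$ is the positive ground state and $u/|u|$ is constant, since the row is connected. This forces $e^{i\eta_1T_1}=1$.
\end{proof}

\noindent We call \emph{main band} of a row the range $[\mu^-;\mu^+]$ of its first eigenvalue, so that $\mu^-=\mu(0)<\mu^+$. The other eigenvalues of the rows and all those of the channels are called \emph{secondary}. By Lemma \ref{LemmaRow}, there are $p_0$ and $\sigma_0>0$ such that for small $\rho$ and all $T_1\in\mathcal{J}$, the following holds.\\[5pt]
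(P1) For each $\eta_1$, a row or a channel has at most $p_0$ secondary eigenvalues in $[0;\lambda_\dagger]$. They lie in a fixed compact subset of $\Sigma^\circ$. Those of a row exceed $\mu^-+\sigma_0$, whereas $\mu^+<\mu^-+\sigma_0$.\\[3pt]
(P2) Each $\lambda\in\Sigma_\dagger\cap\Sigma^\circ$ is interior to a main band contained in $\Sigma^\circ$. Each $e_i$ is an end of a main band whose other points lie in $\Sigma^\circ$.\\[3pt]
(P3) The first eigenvalues $\nu_1$, $\nu_2$, $\nu_3$ of the cross sections of the three channels are distinct points of $(a_N;\lambda_\dagger)$.\\[5pt]
To check (P2), observe that $\mu^\pm$ depend continuously on $r$. By the intermediate value theorem, for each $\lambda\in\Sigma_\dagger$ and $\vartheta\in[0;1]$, there is a row with $(1-\vartheta)\mu^-+\vartheta\mu^+=\lambda$. The main bands are shorter than half of any component of $\Sigma$. So it suffices to take $\vartheta$ equal or close to $0$ or $1$, according to the side of $\lambda$ on which $\Sigma$ leaves more room. From now on, $\rho$ is small and fixed.

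\subsection{Assembling the lattice}

Suppose that we are given a list of $Q$ elements, which starts with $J$ copies of each of the three channels and continues with rows. For a large integer $L$, set $T_2=T_3:=(Q+1)L$. Form the union of the plates $\{|x_3-nT_3|<\rho\}$ and $\{|x_2-nT_2|<\rho\}$, $n\in\Z$, and round off its edges within distance $\rho$, invariantly in $x_1$. For $j=1,\dots,Q$, replace the plate near the line $\{x_2=jL,\,x_3=0\}$ by a translate of the $j$-th element, and repeat this periodically. We obtain a smooth periodic domain $\Om_L$ (see Figure \ref{Fig}) whose geometry is bounded uniformly in $L$.\\
\newline
Let $S$ be the union of the squares $\{|x_2-jL|\le L/4,\,|x_3|\le L/4\}$, $j\le3J$. Take $\varrho:=1$ and $I_0:=[\lambda_\dagger;K_0^2]$. Then (A1) holds. So does (A2): for $j=0$ we use the frequencies of (P3), whose eigenfunctions we truncate with an error $O(e^{-cL})$, and for $j\ge1$ we use Lemma \ref{LemmaEllipse} with (\ref{ChoiceE}) in the $J$ copies of the first channel. These frequencies and the sets $\mathscr{E}(S_j)$ depend on $Q$ and $L$, but neither on $T_1$ nor on the choice of the rows. The right hand side of (\ref{BadPeriods}) is summable in $L$. By the Borel-Cantelli lemma, we can therefore fix $T_1\in\mathcal{J}$ such that for every $Q$, assumption (A3) holds for all large $L$.\\
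\newline
We now choose the rows. By (P2) and compactness, there is a finite collection of rows such that each point of $\Sigma_\dagger\cap\Sigma^\circ$ is interior to one of the main bands. We can take it to consist of one row for each $e_i$, as in (P2), and of rows whose main bands lie in $\Sigma^\circ$. Number them by non decreasing $\mu^-$, and put in the list $d_j$ copies of the $j$-th row, where
\begin{equation}\label{Copies}
d_j>p_0\,(3J+d_1+\dots+d_{j-1}).
\end{equation}
Let $A^\infty(\eta_1)$ be the direct sum of the operators of the $Q$ elements. Denote by $\Lambda_p^\infty(\eta_1)$ the minimum of its $p$-th max-min value and of $\lambda_\dagger+1$, and by $[\alpha_p^\infty;\beta_p^\infty]$ the range of this function. By construction, the union of these segments coincides with $\Sigma$ on $[0;\lambda_\dagger]$. Let $p_\ast$ be the smallest $p$ with $\beta_p^\infty>\lambda_\dagger$. The role of (\ref{Copies}) is to exclude bands which merely touch, since these could separate under perturbation.

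\begin{lemma}\label{LemmaOverlap}
For each $p<p_\ast$, either $\alpha^\infty_{p+1}<\beta^\infty_p$, or $(\beta^\infty_p;\alpha^\infty_{p+1})$ is one of the gaps of $\Sigma$.
\end{lemma}
\begin{proof}
Set $\lambda:=\beta^\infty_p\in\Sigma_\dagger$ and assume first that $\lambda\in\Sigma^\circ$. Then $\lambda$ is interior to the main band of some row, say the $j$-th one. Let $d$ be the number of rows in the list with $\mu^-<\lambda$. The operator $A^\infty(0)$ has at least $d$ eigenvalues below $\lambda$. Choose $\eta_1$ for which the first eigenvalue of the $j$-th row exceeds $\lambda$. By Lemma \ref{LemmaRow}, at most $d-d_j$ rows then have their first eigenvalue in $[0;\lambda]$. By (P1), the secondary eigenvalues in $[0;\lambda]$ come only from the channels and from the rows of index less than $j$. So (\ref{Copies}) shows that $A^\infty(\eta_1)$ has fewer than $d$ eigenvalues in $[0;\lambda]$. Thus $\alpha^\infty_d<\lambda<\beta^\infty_d$. It follows that $d>p$ and $\alpha^\infty_{p+1}<\lambda$.

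Assume now that $\lambda$ is an endpoint of $\Sigma$. No band reduces to a point $e_i$, because only the first eigenvalue of one row (with its copies) takes this value, and it is not constant. Hence $\lambda=b_i$ for some $i$. If $\alpha^\infty_{p+1}\ge b_i$, the same remark gives $\alpha^\infty_{p+1}>b_i$, and so $\alpha^\infty_{p+1}=a_i$.
\end{proof}

\subsection{Adjusting the endpoints}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For $i=1,\dots,g$, choose a point on the boundary of the row associated with $e_i$, with outward normal $n$. Let $\chi\ge0$ be a small smooth function, positive at this point and supported in a ball where the boundary is a graph in the direction $n$. Denote by $Z^i$ the field $\chi n$, repeated in every period of every copy of this row, and set $Z_t:=\sum_it_iZ^i$. Under $\Id+Z_t$, the row strictly increases with $t_i$. So both ends of its main band are continuous, strictly decreasing functions of $t_i$.

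Define $\Lambda^\infty_p(\eta_1,t)$, $\alpha^\infty_p(t)$, $\beta^\infty_p(t)$ for the deformed elements. Let $p_1<\dots<p_N$ be the indices which correspond to the gaps in Lemma \ref{LemmaOverlap}, and set
\begin{equation}\label{DefE}
e^\infty(t):=(\alpha^\infty_1,\beta^\infty_{p_1},\alpha^\infty_{p_1+1},\dots,\beta^\infty_{p_N},\alpha^\infty_{p_N+1})(t)\in\R^g.
\end{equation}
Fix $t_0>0$ so small that on the cube $[-t_0;t_0]^g$ the inequality $\beta^\infty_{p_\ast}>\lambda_\dagger$ and the overlaps of Lemma \ref{LemmaOverlap} persist, and $e^\infty_i(t)$ remains the relevant end of the main band of the row associated with $e_i$. Then on the faces of the cube we have
\begin{equation}\label{Faces}
e^\infty_i(t)>e_i\ \mbox{ if }t_i=-t_0,\qquad e^\infty_i(t)<e_i\ \mbox{ if }t_i=t_0.
\end{equation}
For $L$ large, let $Y_L$ be the field given by Proposition \ref{PropIter} for $\Om_L$. Denote by $\Lambda^L_p(\eta,t)$ the eigenvalues of $\Om_L(Z_t+Y_L)$. We claim that for each $p$,
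\begin{equation}\label{Conv}
\min(\Lambda^L_p(\eta,t),\lambda_\dagger+1)\to\Lambda^\infty_p(\eta_1,t)\quad\mbox{as }L\to+\infty,\mbox{ uniformly in }\eta,\,t.
\end{equation}
By (\ref{Lip}), we may ignore $Y_L$. Truncating the exponentially decaying eigenfunctions of the elements gives the upper bound. For the lower bound, take periodic functions of $y$ with $\chi_0^2+\dots+\chi_Q^2=1$ and gradients $O(1/L)$. We choose them so that for $j\ge1$, $\chi_j$ equals one within distance $L/8$ of the point $(jL,0)$ and vanishes beyond distance $L/4$. Then
\[
\sum_{j=0}^Q\|\nabla(\chi_ju)\|^2\le\|\nabla u\|^2+CL^{-2}\|u\|^2.
\]
For $j\ge1$, the function $\chi_ju$ is in the form domain of the $j$-th element. The function $\chi_0u$ lives in the plates and their crossings, where the Friedrichs inequality holds with a constant $c\rho^{-2}>\lambda_\dagger+2$. The max-min principle yields (\ref{Conv}).

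Define $e^L(t)$ as in (\ref{DefE}), with the bands of $\Om_L(Z_t+Y_L)$. This is a continuous function of $t$ because $Y_L$ does not depend on $t$. By (\ref{Conv}), for $L$ large it satisfies (\ref{Faces}). The Poincar\'e-Miranda theorem provides $t$ in the cube such that $e^L(t)=(e_1,\dots,e_g)$. Set $\Om:=\Om_L(Z_t+Y_L)$ for this $t$.

By (\ref{Conv}) again, the overlaps of Lemma \ref{LemmaOverlap} and the inequality $\beta_{p_\ast}>\lambda_\dagger$ hold for $\Om$. So the union of the first $p_\ast$ bands is $\Sigma\cap[0;\beta_{p_\ast}]$, and the following bands lie in $[a_N;+\infty)$. Finally $[\lambda_\dagger;+\infty)\subset\sigma(A^\Om)$ by Proposition \ref{PropIter}. Therefore $\sigma(A^\Om)=\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro}]
For $i)$, take for $D$ a ball, so that $\mu_2(D)=\kappa\lambda\ge\kappa a_0>a_N$. Item $ii)$ follows from $i)$.

For $iii)$, let $\lambda>0$. We first construct a bounded domain with $\mu_1=\lambda$ and $\mu_p\notin\{c_1,\dots,c_n\}$ for $p\ge2$. Start from a rectangular box with simple eigenvalues $\mu_p$ and normalized eigenfunctions $u_p$, and remove a closed ball of small radius $r$ at its centre $x^0$. The eigenvalues become $\mu_p+4\pi r\,u_p(x^0)^2+o(r)$, see \cite{MNP85}. The $u_p$ are products of sines, so $u_p(x^0)^2\le u_1(x^0)^2$. Hence for $p\ge2$, the ratio of the $p$-th eigenvalue to the first one has a negative derivative at $r=0$. Only finitely many $p$ matter, so for small $r$ all these ratios differ from the numbers $c_i/\lambda$. It remains to rescale.

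The dilates of this domain serve for all values near $\lambda$. By compactness, there is $\eps\in(0;1)$ such that each $\lambda\in[a_0;c_n+1]$ is the first eigenvalue of a bounded domain whose other eigenvalues are at distance more than $\eps$ from the $c_i$. For $\lambda>c_n+1$, any ball of the right size is suitable. Thus Theorem \ref{ThmMain} applies.
\end{proof}

\section{Optimality of the constant}\label{SecSharp}

We deduce Theorem \ref{ThmSharp} from the inequality $\mu_2(D)\le\kappa\,\mu_1(D)$, proved by Ashbaugh and Benguria \cite{AsBe92} for all bounded domains $D\subset\R^3$. It extends to open sets of finite measure, by exhausting a component which carries the first eigenvalue. The point is to extract a single resonator from a set whose first band is very short.

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Let $c>1$, and assume that there are open sets $\Om_n$ with $1\in\sigma(A^{\Om_n})\subset[1;1+\delta_n]\cup[c;+\infty)$ and $\delta_n\to0$. We show that $c\le\kappa$. Let $P_n$ be the spectral projector on $[1;1+\delta_n]$, extended by zero to $\mL^2(\R^3)$. We work with real functions. For $s>0$, there holds
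\begin{equation}\label{Heat}
\|P_n-e^se^{-sA^{\Om_n}}\|\le s\delta_n+e^{-(c-1)s}.
\end{equation}
Using a quadratic partition of unity at a large fixed scale, we find a normalized function of $\mH^1_0(\Om_n)$, supported in a ball of fixed radius, whose Dirichlet integral is at most $(1+c)/2$. After translating $\Om_n$, this gives a fixed ball $B_0$ with $\|P_n\one_{B_0}\|^2\ge1/2$.

For every ball $B$, the sequence $(P_n\one_B)$ is precompact in operator norm. Indeed, (\ref{Heat}) and the Gaussian bound for the heat kernel control the tails at infinity. On bounded sets, the $P_n$ are uniformly approximated by their compressions to a space of piecewise constant functions, because they are selfadjoint and bounded from $\mL^2$ to $\mH^1$. So along a subsequence, $\|(P_n-P)\one_B\|\to0$ for all $B$, where $P\ne0$ is an orthogonal projector. By (\ref{Heat}), $P$ preserves positivity. The Gaussian bound also gives $\sup|f|\le C\|f\|$ for $f$ in the range $\mathcal{R}$ of $P$.

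If $f\in\mathcal{R}$, then $|f|\le P|f|$ and $\|P|f|\|\le\|f\|$, so $|f|\in\mathcal{R}$. Fix a non zero $f\ge0$ in $\mathcal{R}$. The measurable sets $G\subset\{f>0\}$ such that $f\one_G\in\mathcal{R}$ form a $\sigma$-algebra. It contains $\{h>0\}\cap\{f>0\}$ for each $h\in\mathcal{R}$, since $f\one_{\{h>0\}}$ is the limit of $\min(f,jh_+)$ as $j\to+\infty$. We have $f\le C\|f\one_G\|$ on $G$, so $\{f>0\}$ cannot be split into sets of arbitrarily small measure for $f^2dx$. Hence the $\sigma$-algebra has an atom $G$. Set $u:=f\one_G/\|f\one_G\|$. Considering the sets $\{h-sf>0\}$, $s\in\R$, we see that every $h\in\mathcal{R}$ is proportional to $u$ on $G$. Therefore
\begin{equation}\label{RankOne}
P(\one_Gv)=(v,u)\,u,\qquad v\in\mL^2(\R^3).
\end{equation}
Set $u_n:=P_nu$, so that $u_n\to u$ in $\mL^2(\R^3)$. For small $\tau>0$, the open set $D_n:=\{x\in\Om_n\,|\,u_n(x)>\tau\}$ has finite measure, and the test function $(u_n-\tau)_+$ gives
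\[
\limsup_n\mu_2(D_n)\le\kappa\limsup_n\mu_1(D_n)\le\kappa\,\|(u-\tau)_+\|^{-2}.
\]
Choose a normalized $v_n\in\mH^1_0(D_n)$, orthogonal to $u$, with $\|\nabla v_n\|^2\le\mu_2(D_n)$. The measure of $D_n\setminus G$ tends to zero, and the measure of $D_n\setminus B$ is uniformly small when $B$ is a large ball. By the Sobolev and H\"older inequalities, the $\mL^2$ norms of $v_n$ on these sets have the same properties. Together with (\ref{RankOne}), this gives $P_nv_n\to0$. Hence $\liminf\|\nabla v_n\|^2\ge c$, and $c\le\kappa\|(u-\tau)_+\|^{-2}$. Letting $\tau\to0$, we obtain $c\le\kappa$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Counting eigenvalues near zero}

\begin{lemma}\label{LemmaCount}
Let $A$ be a selfadjoint operator, bounded below and with compact resolvent, and set $\|u\|_\ast:=\|(|A|+1)^{1/2}u\|$. For $W\in(0;1]$, let $P$ be its spectral projector on $[-W;W]$ and $n_0:=\cN(A<-W)$. Let $B$ be a hermitian form such that $|B(u,v)|\le\beta\|u\|_\ast\|v\|_\ast$ with $\beta\le W/8$, and let $M$ be the restriction of the form $A+B$ to the range of $P$. Then for $|e|\le W/8$,
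\[
n_0+\cN(M<e-16\beta^2/W)\le\cN(A+B<e)\le n_0+\cN(M<e+16\beta^2/W).
\]
\end{lemma}
\begin{proof}
Write $u=Pu+u'$. We have
\[
2|B(Pu,u')|\le\frac{16\beta^2}{W}\|Pu\|^2+\frac W8\|u'\|_\ast^2.
\]
So $A+B-e$ lies between two block diagonal forms, whose blocks on the range of $P$ are $M-e\mp16\beta^2/W$. On the kernel of $P$, they differ from $A$ by at most $(3W/8)\|u'\|_\ast^2$, whereas $|A|\ge(W/2)(|A|+1)$ there. These second blocks therefore have exactly $n_0$ negative eigenvalues. We conclude with the max-min principle.
\end{proof}

\subsection{Minami's estimate}

The next result is due to Minami \cite{Mina96} for $m=2$, and to Graf and Vaghi \cite{GrVa07} and Bellissard, Hislop and Stolz \cite{BHS07} in general. It is usually stated for orthonormal vectors. We recall the argument of \cite{GrVa07} to make clear that this assumption is not needed.

\begin{lemma}\label{LemmaMinami}
Let $M_0$ be a hermitian operator in a finite dimensional space, let $v_1,\dots,v_m$ be vectors, and let $w>0$. For $s\in\R^m$, set $M(s):=M_0-\sum_js_j(\cdot,v_j)v_j$ and $G_{jk}(s):=((M(s)-iw)^{-1}v_k,v_j)$. Then
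\[
\int_{\R^m}\det\Im G(s)\,ds\le\pi^m,\qquad\mbox{where }\Im G:=(G-G^\ast)/(2i).
\]
\end{lemma}
\begin{proof}
If the $v_j$ are linearly dependent, the determinant vanishes. Otherwise $\Im G$ is positive definite, and the resolvent identity gives $G(s)=(B-\mathrm{diag}\,s)^{-1}$ with $B:=G(0)^{-1}$ and $\Im B<0$. We prove the estimate for all such $B$ by induction on $m$.

Let $\tilde G$ be the inverse of the matrix obtained from $B-\mathrm{diag}\,s$ by deleting the last row and column. It does not depend on $s_m$. For each $\xi'\in\mathbb{C}^{m-1}$ there is $\xi=(\xi',\xi_m)$ with $G\xi=(\tilde G\xi',0)$, and then $(G\xi,\xi)=(\tilde G\xi',\xi')$. The Schur complement of the last diagonal entry of $\Im G$ is the form $\xi'\mapsto\min_{\xi_m}\Im(G\xi,\xi)$. So it is bounded above by $\Im\tilde G$, and
\[
\det\Im G\le\Im G_{mm}\,\det\Im\tilde G.
\]
Finally $G_{mm}=(b-s_m)^{-1}$, where $b$ does not depend on $s_m$ and $\Im b<0$. Thus $\int_\R\Im G_{mm}\,ds_m=\pi$, which completes the induction.
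\end{proof}

\end{document}
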